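\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\bQ}{\underline{\mathrm{Q}}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\AR}{AR}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Graphs and subrank]{Graphs and the complexity of tensor subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the subrank of a tensor is NP-hard over every field, and we find the exponent at which the subrank and the border subrank become approximable. For tensors of order $d\geq 3$ and side $n$, it is NP-hard under randomized reductions to distinguish subrank at least $n^{1-\epsilon}$ from border subrank at most $n^{1/(d-1)+\epsilon}$. Conversely, over the rationals and over finite fields, a randomized polynomial time algorithm approximates both invariants within a factor $O(n^{1-1/(d-1)})$. In order three the threshold is thus $\sqrt n$. The hardness of approximation comes from a comparison between the independence number of a graph and the border subrank of a random tensor attached to it.
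\end{abstract}

\maketitle

\section{Introduction}

The subrank of a tensor counts the independent scalar multiplications that can be extracted from it by linear substitutions. Together with its limiting version, the border subrank, it originates in Strassen's work on matrix multiplication~\cite{Strassen}. It also bounds the size of cap sets and of independent sets in hypergraphs~\cite{Tao,CFTZ}, and it measures the GHZ entanglement obtainable from one copy of a quantum state. The orders of magnitude of both invariants are now known for generic tensors~\cite{DMZ,BCDR}, and the border subrank has been computed for several families of algebras~\cite{CGZ}.

This paper settles the question of how hard the two invariants are to compute for a given tensor, and how well they can be approximated. Recall that the \emph{subrank} $\Q(T)$ of $T\in (L^n)^{\otimes d}$, where $L$ is a field, is the largest $r$ such that linear maps on the $d$ factors carry $T$ to
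\[I_r=\sum_{h=1}^r e_h\otimes\cdots\otimes e_h.\]
The \emph{border subrank} $\bQ(T)$ is the largest $r$ for which this can be done in the limit. We call $d$ the \emph{order} and $n$ the \emph{side} of $T$.

The complexity of several neighboring invariants is understood:
\begin{enumerate}
\item Tensor rank is NP-hard~\cite{Hastad90}, and is as hard as solving polynomial equations over the ground field~\cite{Shitov,SS}.
\item Tensor rank is NP-hard to approximate within any factor smaller than $1+1/1886$~\cite{Swernofsky}.
\item Slice rank and minrank are NP-hard~\cite{BILPS}, as is the slice strength of a form~\cite{BKW}.
\item The largest dimension of an isotropic subspace for an alternating bilinear map is NP-hard to compute~\cite{BCGQS}.
\end{enumerate}
We know of no earlier hardness result, exact or approximate, for the subrank or the border subrank.

Our starting point is an idea of Flores, Kahrobaei and Koberda~\cite{FKK}. They encode a graph in a pairing, the cup product of its right-angled Artin group, which vanishes on non-adjacent vertices. They then show that a Cheeger constant defined by quantifying over all subspaces equals the Cheeger constant of the graph. To do so, they replace an arbitrary subspace by an \emph{admissible} tuple of vertices, meaning one that indexes an invertible minor. They choose the tuple extremally and draw conclusions from exchanges of its members. We apply this method to the subrank.

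Let $\Gamma$ be a graph on $\{1,\ldots,n\}$. Define a random tensor $T_\Gamma$ of order $d$ by placing $1$ on the diagonal, an independent random bit at each position that has two adjacent coordinates, and $0$ everywhere else. Write $\alpha(\Gamma)$ for the independence number, and $\beta(\Gamma)$ for the least number of complete bipartite subgraphs that cover the edges. The passage between graphs and tensors is as follows.

\begin{prop}[cf.~Theorem~\ref{thm:compare}]\label{prop:intro}
Let $d\geq3$. Over any field we have $\Q(T_\Gamma)\geq\alpha(\Gamma)$, and with probability at least $1-2^{-n}$ we have
\[\bQ(T_\Gamma)\leq 60d^3\,\big(\alpha(\Gamma)+\beta(\Gamma)\big)\,n^{1/(d-1)}.\]
\end{prop}

From this we deduce the main result. An algorithm \emph{approximates} a quantity $q$ within a factor $\rho$ if it returns a number $s$ with $s\leq q\leq\rho s$.

\begin{thm}\label{thm:main}
Let $L$ be any field, let $d\geq 3$ and let $\epsilon>0$. There is a randomized polynomial time algorithm which turns a Boolean formula into a tensor $T$ of order $d$ and some side $n$, with entries in $\{0,1\}$, such that:
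\begin{enumerate}
\item If the formula is satisfiable, then $\Q(T)\geq n^{1-\epsilon}$.
\item If it is not, then $\bQ(T)\leq n^{1/(d-1)+\epsilon}$ with probability at least $1-2^{-n}$.
\end{enumerate}
Consequently, neither $\Q$ nor $\bQ$ can be approximated within a factor $n^{1-1/(d-1)-\epsilon}$ in polynomial time unless $\mathrm{NP}=\mathrm{ZPP}$, or in randomized polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{thm}

The exponent is optimal for every $d$.

\begin{thm}\label{thm:alg}
Let $L$ be $\mathbb Q$ or a finite field, and let $d\geq3$. There are a constant $c>0$ and a randomized polynomial time algorithm which, given $T$, finds linear maps carrying $T$ to $I_s$, where
\[s\geq c\,\bQ(T)^{1/(d-1)}\]
with probability at least $1/2$. In particular, it approximates both $\Q$ and $\bQ$ within a factor $O(n^{1-1/(d-1)})$.
\end{thm}

The reduction in Theorem~\ref{thm:main} is randomized, as was H\aa stad's for the clique problem~\cite{Hastad99}, and we have not derandomized it. For the exact value of the subrank, though not of the border subrank, we also have a short deterministic reduction.

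\begin{thm}\label{thm:exact}
Over any field $L$, deciding whether a system of polynomial equations with integer coefficients has a solution in $L$ reduces in deterministic polynomial time to deciding whether $\Q(T)\geq r$ for a tensor $T$ of order three. In particular, the subrank is NP-hard.
\end{thm}

The closest earlier results concern generic tensors. Derksen, Makam and Zuiddam~\cite{DMZ} showed by a dimension count that the generic subrank is $O(n^{1/(d-1)})$. Biaggi, Chang, Draisma and Rupniewski~\cite{BCDR} extended this to the border subrank, by showing that a degeneration forces many entries to vanish in suitable bases. We also count parameters, but $T_\Gamma$ may already have very large blocks of zeros when $\alpha(\Gamma)$ is small. The count must therefore be made on a block that is known to contain many random entries, and the extremal admissible tuple is what supplies such a block.

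Theorem~\ref{thm:alg} rests on a lower bound for the subrank in terms of the geometric rank of Kopparty, Moshkovitz and Zuiddam~\cite{KMZ}. Bounds of this kind are due to Chen and Ye~\cite{CY2}, with the optimal exponent when $d=3$. We give a direct argument, valid in all orders, that yields an algorithm.

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:gr} proves Theorems~\ref{thm:alg} and~\ref{thm:exact}. Section~\ref{sec:compare}, which does not depend on Section~\ref{sec:gr}, compares the independence number with the border subrank and proves Theorem~\ref{thm:main}. Section~\ref{sec:ex} uses the same method to exhibit tensors whose subrank and border subrank are as far apart as possible.

\section{Tensors and graphs}\label{sec:def}

We fix a field $L$ with algebraic closure $\Lb$, and an integer $d\geq3$. We write $[n]=\{1,\ldots,n\}$.

\subsection{Subrank and border subrank}

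A \emph{position} is an element $i=(i_1,\ldots,i_d)$ of $[n]^d$. A tensor $T\in(L^n)^{\otimes d}$ is given by the array of its entries $T(i)$, and its \emph{support} is the set of positions with $T(i)\neq0$. We also regard $T$ as a multilinear form on covectors.

Let $U=(U^1,\ldots,U^d)$ be a tuple of $r\times n$ matrices over an extension of $L$, and let $u^k_j$ be the $j$th column of $U^k$. We set
\[U\cdot T=\sum_{i\in[n]^d}T(i)\,u^1_{i_1}\otimes\cdots\otimes u^d_{i_d}.\]
Thus, for covectors $f^1,\ldots,f^d$, we have
\begin{equation}\label{eq:eval}
\begin{aligned}
(U\cdot T)(f^1,\ldots,f^d)&=\sum_{i\in[n]^d}T(i)\prod_{k=1}^d f^k(u^k_{i_k}),\\
I_r(f^1,\ldots,f^d)&=\sum_{h=1}^r\prod_{k=1}^d f^k(e_h).
\end{aligned}
\end{equation}

Let $K=\Lb((t))$ and $\mathcal O=\Lb[[t]]$, with the absolute value $|x|=2^{-\mathrm{ord}_t x}$. The norm of a vector, covector, tensor or exterior product over $K$ is the largest absolute value of its standard coordinates. The ultrametric inequality gives
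\begin{equation}\label{eq:norm}
|S(f^1,\ldots,f^d)|\leq\|S\|\cdot\|f^1\|\cdots\|f^d\|
\end{equation}
for every tensor $S$ over $K$.

\begin{defin}
The \emph{subrank} $\Q(T)$ is the largest $r$ such that $U\cdot T=I_r$ for some $U$ over $L$. A \emph{degeneration of $T$ to $I_r$} is a tuple $U$ over $K$ with $\|U\cdot T-I_r\|<1$. The \emph{border subrank} $\bQ(T)$ is the largest $r$ for which there is such a degeneration.
\end{defin}

This definition of $\bQ$ is equivalent to the one by Zariski closures over $\Lb$; see~\cite{Strassen,BCDR}. We have
\[\Q(T)\leq\bQ(T)\leq n.\]
For the second inequality, view $U\cdot T$ as an $r\times r^{d-1}$ matrix. It has rank at most $n$, and its reduction modulo $t$ has rank $r$.

\subsection{Volumes}

For a subspace $V\subseteq K^r$, let $V^\circ$ be the set of covectors of norm at most $1$ that vanish on $V$. For $v\in K^r$, put
\[\dist(v,V)=\max_{f\in V^\circ}|f(v)|.\]
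An empty exterior product has norm $1$.

\begin{lem}\label{lem:vol}
Let $v_1,\ldots,v_s$ be a basis of $V\subseteq K^r$.
\begin{enumerate}
\item For every $v\in K^r$, we have
\[\|v_1\wedge\cdots\wedge v_s\wedge v\|=\|v_1\wedge\cdots\wedge v_s\|\cdot\dist(v,V).\]
\item The reduction of $V^\circ$ modulo $t$ is a subspace of $(\Lb^r)^*$ of codimension $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\mathcal O^r/(V\cap\mathcal O^r)$ is torsion-free, so $V\cap\mathcal O^r$ is a direct summand of $\mathcal O^r$. The group $\mathrm{GL}_r(\mathcal O)$ preserves all the norms involved, so we may assume that $V$ is spanned by $e_1,\ldots,e_s$. Then $V^\circ$ is the $\mathcal O$--span of the last $r-s$ coordinate functions, and $\dist(v,V)$ is the largest absolute value of the last $r-s$ coordinates of $v$. Since $v_1\wedge\cdots\wedge v_s$ is a multiple of $e_1\wedge\cdots\wedge e_s$, both claims follow.
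\end{proof}

\subsection{The tensor of a graph}

A position is \emph{diagonal} if all its coordinates are equal. Let $R\subseteq[n]^d$ be a set of non-diagonal positions. We write $T_R$ for the random tensor whose diagonal entries are $1$, whose entries in $R$ are independent and uniform in $\{0,1\}$, and whose other entries are $0$.

Graphs are finite, nonempty and simple. For a graph $\Gamma$ on $[n]$, we set
\[R(\Gamma)=\{i\in[n]^d\mid i_k\text{ is adjacent to }i_l\text{ for some }k,l\},\qquad T_\Gamma=T_{R(\Gamma)}.\]
A \emph{biclique} is a pair $(X,Y)$ of sets of vertices such that every vertex of $X$ is adjacent to every vertex of $Y$. It \emph{covers} the edges between $X$ and $Y$, and $\beta(\Gamma)$ is the least number of bicliques that cover all edges.

\section{Polynomial equations, geometric rank and approximation}\label{sec:gr}

\subsection{The exact value of the subrank}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
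After introducing auxiliary variables, we may assume that the unknowns are $x_1,\ldots,x_m$ and that each equation has one of the forms
\[x_i=1,\qquad x_i=x_j,\qquad x_i+x_j=x_k,\qquad x_ix_j=x_k\ \text{ with } i\neq j.\]
Put $r=m+1$. Replace the monomials $1$, $x_i$ and $x_ix_j$ by $X_{00}$, $X_{0i}$ and $X_{ij}$, and let $E$ be the space of symmetric matrices $(X_{ij})_{0\leq i,j\leq m}$ that satisfy the resulting linear equations. Compute a basis of $E$ over the prime field, and let $T$ be the tensor that has this basis as its slices. Padding $T$ with zeros to make its sides equal does not affect the subrank.

In an equation $U\cdot T=I_r$, the $r\times r$ matrices $U^1$ and $U^2$ must be invertible, while the rows of $U^3$ select arbitrary elements of $E$. Hence $\Q(T)\geq r$ if and only if $E$ contains $r$ matrices $v_hw_h^{\top}$ such that both $(v_h)$ and $(w_h)$ are bases of $L^r$.

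Suppose that the system has a solution, and let $x=(1,x_1,\ldots,x_m)^\top$. No equation involves $X_{ii}$ for $i\geq1$. Therefore $xx^\top,e_1e_1^\top,\ldots,e_me_m^\top$ are such matrices. Conversely, given such matrices, some $v_h$ has nonzero zeroth coordinate. By symmetry $w_h$ is a nonzero multiple of $v_h$. After scaling, $E$ contains $xx^\top$ for some $x$ with $x_0=1$, and this $x$ solves the system.

Finally, Boolean satisfiability is encoded by polynomial equations over every field, using $x_i^2=x_i$ and one product for each clause.
\end{proof}

\subsection{Geometric rank}

Let $Z\subseteq(\Lb^n)^{d-1}$ be the cone of tuples $(x^1,\ldots,x^{d-1})$ for which the linear form $T(x^1,\ldots,x^{d-1},\cdot)$ is zero. The \emph{geometric rank} $\GR(T)$ is the codimension of $Z$. It is at most $n$, since $Z$ is nonempty and is defined by $n$ equations. The next lemma is from~\cite{KMZ}; we include a proof that covers all orders.

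\begin{lem}\label{lem:gr}
We have $\bQ(T)\leq\GR(T)$.
\end{lem}

\begin{proof}
Let $U$ be a degeneration to $I_r$. Extend the absolute value to an algebraic closure $\overline K$, over which $Z$ has the same dimension. Let $f\in\overline K^r$ be a nonzero covector, scaled so that $\|f\|=|f(e_h)|=1$ for some $h$. By~\eqref{eq:norm}, the value $(U\cdot T)(f,\ldots,f,e_h^*)$ differs from $f(e_h)^{d-1}$ by less than $1$, and so is nonzero. Hence $(fU^1,\ldots,fU^{d-1})\notin Z$. The linear map $f\mapsto(fU^1,\ldots,fU^{d-1})$ is therefore injective, and its image meets the cone $Z$ only at the origin. It follows that $Z$ has codimension at least $r$.
\end{proof}

Given $s\geq1$ and vectors $x^k_a\in L^n$ for $k\in[d-1]$ and $a\in[s]$, consider the $s^{d-1}$ linear forms
\[\ell_\ba=T(x^1_{a_1},\ldots,x^{d-1}_{a_{d-1}},\cdot),\qquad \ba\in[s]^{d-1}.\]
When $L$ has $q$ elements, the \emph{analytic rank} $\AR(T)$ is defined by declaring that $T(x^1,\ldots,x^{d-1},\cdot)=0$ has probability $q^{-\AR(T)}$ for uniformly random $x^1,\ldots,x^{d-1}$.

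\begin{lem}\label{lem:indep}
In each of the following cases, the forms $\ell_\ba$ are linearly independent with probability at least $1/2$.
\begin{enumerate}
\item $L=\mathbb Q$, the coordinates of the $x^k_a$ are independent and uniform in $[2dn]$, and $s^{d-1}\leq\GR(T)$.
\item $L$ is finite, the $x^k_a$ are independent and uniform, and $s^{d-1}\leq\AR(T)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a nonzero coefficient vector $\lambda$ and an index $\ba$ with $\lambda_\ba\neq0$. Fix all the vectors other than $y^k=x^k_{a_k}$, for $k\in[d-1]$. The relation $\sum_\bb\lambda_\bb\ell_\bb=0$ then reads
\begin{equation}\label{eq:affine}
\lambda_\ba\,T(y^1,\ldots,y^{d-1},\cdot)+(\text{terms of degree less than }d-1)=0,
\end{equation}
and its left side is affine in each $y^k$.

For (1), work over $\Lb$. The points at infinity of the solution set of~\eqref{eq:affine} lie in the projectivization of $Z$, so this set has dimension at most $\dim Z$. Hence, for fixed $\lambda$, the relation holds on a set of codimension at least $\GR(T)$ in the space of all $(x^k_a)$. Since $\lambda$ ranges over a projective space of dimension $s^{d-1}-1<\GR(T)$, some choice of vectors satisfies no relation. Thus some maximal minor of the matrix of the $\ell_\ba$ is a nonzero polynomial. Its degree is $(d-1)s^{d-1}\leq dn$, and the Schwartz--Zippel lemma applies.

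For (2), note that an affine map has at most as many zeros as its linear part. Applying this to $y^1,\ldots,y^{d-1}$ in turn shows that~\eqref{eq:affine} has probability at most $q^{-\AR(T)}$. A union bound over $\lambda$ bounds the probability of a relation by $q^{s^{d-1}-\AR(T)}\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $T\neq0$, so that a nonzero entry gives $s=1$. For each $s$ with $s^{d-1}\leq n$, sample vectors as in Lemma~\ref{lem:indep}. If the $\ell_\ba$ are independent, solve linear equations to find $x^d_1,\ldots,x^d_s$ such that $\ell_\ba(x^d_b)$ is $1$ for $\ba=(b,\ldots,b)$ and $0$ otherwise. The matrices $U^k$ with rows $x^k_1,\ldots,x^k_s$ then satisfy $U\cdot T=I_s$. Return the largest $s$ found.

Over $\mathbb Q$, this gives $s\geq\lfloor\GR(T)^{1/(d-1)}\rfloor$ with probability at least $1/2$. Over a finite field we use the theorem of Chen and Ye~\cite{CY1} that $\AR(T)\geq c'\GR(T)$ for all $T$, where $c'>0$ depends only on $d$ and $L$. In both cases Lemma~\ref{lem:gr} gives $s\geq c\,\bQ(T)^{1/(d-1)}$ for a suitable $c>0$. Since $\bQ(T)\leq n$, we conclude that
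\[s\leq\Q(T)\leq\bQ(T)\leq c^{-1}n^{1-1/(d-1)}s.\qedhere\]
\end{proof}

\section{Independence number and border subrank}\label{sec:compare}

\subsection{Comparing the two invariants}

Our goal here is the following statement.

\begin{thm}\label{thm:compare}
Let $\Gamma$ be a graph on $[n]$. Then $\Q(T_\Gamma)\geq\alpha(\Gamma)$ for every outcome of the random entries, and with probability at least $1-2^{-n}$ we have
\[\bQ(T_\Gamma)\leq60d^3\,\big(\alpha(\Gamma)+\beta(\Gamma)\big)\,n^{1/(d-1)}.\]
\end{thm}

The upper bound takes three steps. From an arbitrary degeneration we first extract many positions in the support. We then show that the block they span can expose only a few random entries. Finally, we use the graph to show that a large block exposes many. The first step uses the following version of the admissible tuples of~\cite{FKK}.

\begin{defin}
Let $U$ be a degeneration of $T$ to $I_r$. An \emph{admissible frame} of size $s$ consists of positions $p(a)=(p_1(a),\ldots,p_d(a))$ for $a\in[s]$, together with covectors $f^k_a$ on $K^r$, such that
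\begin{equation}\label{eq:dual}
f^k_a\big(u^k_{p_k(b)}\big)=\delta_{ab}\qquad(k\in[d],\ a,b\in[s]).
\end{equation}
The frame is \emph{balanced} if $\prod_k\|f^k_a\|\leq1$ for every $a\in[s]$.
\end{defin}

By~\eqref{eq:dual}, each map $p_k\colon[s]\to[n]$ is injective and each $f^k_a$ is nonzero. Discarding some of the indices $a$ from a balanced admissible frame leaves a balanced admissible frame.

\begin{lem}\label{lem:frame}
Every degeneration of $T$ to $I_r$ has a balanced admissible frame of size at least $r/d$ whose positions lie in the support of $T$.
\end{lem}

\begin{proof}
For a subset $P$ of the support, put
\[\vol(P)=\prod_{k=1}^d\Big\|\bigwedge_{i\in P}u^k_{i_k}\Big\|.\]
Choose $P$ with the largest volume and, subject to this, with the largest cardinality. Write $P=\{p(1),\ldots,p(s)\}$. Since $\vol(P)\geq\vol(\varnothing)=1$, the vectors $u^k_{p_k(1)},\ldots,u^k_{p_k(s)}$ are independent for each $k$. Let $V^k$ be their span, and let $V^k_a$ be the span of all of them but the $a$th.

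Removing $p(a)$ from $P$ does not increase the volume. By Lemma~\ref{lem:vol}, the positive numbers $\rho^k_a=\dist(u^k_{p_k(a)},V^k_a)$ therefore satisfy $\prod_k\rho^k_a\geq1$. Take a covector in $(V^k_a)^\circ$ that attains the distance $\rho^k_a$, and rescale it to have value $1$ on $u^k_{p_k(a)}$. The result $f^k_a$ satisfies~\eqref{eq:dual} and has norm at most $1/\rho^k_a$. We have obtained a balanced admissible frame.

It remains to bound $s$ from below. Adding to $P$ any other position $i$ of the support strictly decreases the volume, so
\[\prod_{k=1}^d\dist(u^k_{i_k},V^k)<1.\]
The same inequality is trivial for $i\in P$. By~\eqref{eq:eval} and the ultrametric inequality, we get $|(U\cdot T)(g^1,\ldots,g^d)|<1$ whenever $g^k\in(V^k)^\circ$ for all $k$. Reducing modulo $t$ and using Lemma~\ref{lem:vol}, we find that $I_r$ vanishes on a product $W^1\times\cdots\times W^d$ of subspaces of $(\Lb^r)^*$, each of codimension $s$.

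We finish with Tao's argument for the slice rank of a diagonal tensor~\cite{Tao}. Each $W^k$ projects isomorphically onto some $r-s$ coordinates, so it contains a covector $w^k$ with at most $s$ zero coordinates. The diagonal bilinear form $I_r(\cdot,\cdot,w^3,\ldots,w^d)$ then has rank at least $r-(d-2)s$. It vanishes on $W^1\times W^2$, so its rank is at most $2s$. Hence $r\leq ds$.
\end{proof}

Given an admissible frame and a multi-index $\ba=(a_1,\ldots,a_d)\in[s]^d$, write
\[p(\ba)=(p_1(a_1),\ldots,p_d(a_d)).\]
These $s^d$ positions are distinct, and they form the \emph{block} of the frame. We call $\ba$ \emph{visible} if
\[\prod_{k=1}^d\|f^k_{a_k}\|\leq1.\]
At a visible multi-index, the covectors do not magnify the error $U\cdot T-I_r$.

\begin{lem}\label{lem:visible}
The following hold.
\begin{enumerate}
\item Suppose that the frame is balanced, and that $A\subseteq[s]^d$ is invariant under cyclic shifts of the $d$ entries. Then at least $|A|/d$ elements of $A$ are visible.
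\item At most $(s^{d-1}+1)^{ds}$ subsets of $[s]^d$ occur as the set of visible multi-indices of an admissible frame of size $s$, over all tensors and degenerations.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega(\ba)=\sum_k\log\|f^k_{a_k}\|$, so that $\ba$ is visible exactly when $\omega(\ba)\leq0$. The sum of $\omega$ over the $d$ cyclic shifts of $\ba$ equals $\sum_j\sum_k\log\|f^k_{a_j}\|$. For a balanced frame this is at most $0$, so every orbit contains a visible element. This proves (1).

For (2) we use Chow's argument for threshold functions~\cite{Chow}. Attach to the visible set $G$ the $ds$ numbers $|\{\ba\in G\mid a_k=b\}|$, each of which lies between $0$ and $s^{d-1}$. Suppose that the visible set $G'$ of another frame gives the same numbers. The sum of $\omega$ over a set depends only on these numbers, so
\[\sum_{\ba\in G\setminus G'}\omega(\ba)=\sum_{\ba\in G'\setminus G}\omega(\ba).\]
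The left side is at most $0$ and every term on the right is positive. Hence $G'\subseteq G$, and by symmetry $G'=G$.
\end{proof}

For the second step, we need to know that a polynomial map in few variables approaches few Boolean vectors, even when its arguments are unbounded.

\begin{lem}\label{lem:count}
Let $\varphi=(\varphi_1,\ldots,\varphi_M)$ be polynomials over $\Lb$ of degree at most $d$ in $N\geq1$ variables, where $M\geq30dN$. Then the set
\[\Omega=\{x\in\{0,1\}^M\mid\|\varphi(y)-x\|<1\text{ for some }y\in K^N\}\]
has at most $2^{M/2}$ elements.
\end{lem}

\begin{proof}
Let $J\subseteq[M]$ have $m=3dN$ elements. The $2^m$ products $\prod_{j\in J'}\varphi_j$, for $J'\subseteq J$, lie in a space of polynomials of dimension
\[\binom{dm+N}{N}\leq\big(e(3d^2+1)\big)^N<8^{dN}=2^m.\]
So there is a nonzero multilinear polynomial $F$ over $\Lb$, in the coordinates indexed by $J$, with $F\circ\varphi=0$. Reducing the equation $F(\varphi(y))=0$ modulo $t$ shows that $F$ vanishes on $\Omega$. A nonzero multilinear polynomial does not vanish on all of $\{0,1\}^J$. Hence $\Omega$ does not project onto $\{0,1\}^J$.

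This holds for every $J$ of size $m$, and $m\leq M/10$. The Sauer--Shelah lemma~\cite{Sauer} now gives
\[|\Omega|\leq\sum_{j<m}\binom Mj\leq2^{H(1/10)M}\leq2^{M/2},\]
where $H$ is the binary entropy function.
\end{proof}

\begin{lem}\label{lem:sparse}
Let $R\subseteq[n]^d$ be a set of non-diagonal positions. With probability at least $1-2^{-n}$, the tensor $T=T_R$ has the following property. For every degeneration of $T$ and every admissible frame of size $s\geq1$, fewer than $60d^2sn$ visible multi-indices $\ba$ satisfy $p(\ba)\in R$.
\end{lem}

\begin{proof}
Fix $s\leq n$, injective maps $p_1,\ldots,p_d\colon[s]\to[n]$, and one of the sets $G$ counted in Lemma~\ref{lem:visible}(2). Let $B=\{p(\ba)\mid\ba\in[s]^d\}$ and $G_R=\{\ba\in G\mid p(\ba)\in R\}$. Suppose that $M=|G_R|$ is at least $60d^2sn$. We bound the probability that some degeneration of $T$ has an admissible frame with these positions and with visible set $G$.

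Condition on the entries of $T$ outside $B$. Introduce $N=2dsn$ variables $y^k_{a,j}$ and $z^k_{a,j}$, where $k\in[d]$, $a\in[s]$ and $j\in[n]$. For $\ba\in G_R$, put
\[\varphi_\ba(y,z)=\sum_{h=1}^n\prod_{k=1}^dy^k_{a_k,h}-\sum_{i\notin B}T(i)\prod_{k=1}^dz^k_{a_k,i_k}.\]
These polynomials have degree at most $d$, and they do not depend on the entries inside $B$.

Suppose that a degeneration $U$ to some $I_r$ has a frame as above. Recall that $r\leq n$. Set $y^k_{a,h}=f^k_a(e_h)$ for $h\leq r$ and $y^k_{a,h}=0$ for $h>r$, and set $z^k_{a,j}=f^k_a(u^k_j)$. Evaluate~\eqref{eq:eval} at $(f^1_{a_1},\ldots,f^d_{a_d})$. By~\eqref{eq:dual}, the only position of $B$ that contributes is $p(\ba)$, so
\[(U\cdot T-I_r)(f^1_{a_1},\ldots,f^d_{a_d})=T(p(\ba))-\varphi_\ba(y,z).\]
Since $\ba$ is visible, the left side has absolute value less than $1$, by~\eqref{eq:norm}. Hence the vector $(T(p(\ba)))_{\ba\in G_R}$ lies in the set $\Omega$ that Lemma~\ref{lem:count} attaches to $\varphi$. This vector is uniform in $\{0,1\}^M$, and $M\geq30dN$. The probability in question is therefore at most $2^{-M/2}\leq2^{-30d^2sn}$.

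For a given $s$, the number of choices of $p_1,\ldots,p_d$ and $G$ is at most
\[\big(n(s^{d-1}+1)\big)^{ds}\leq(n+1)^{d^2s}\leq2^{d^2sn}.\]
So the property fails with probability at most $\sum_{s\geq1}2^{-29d^2sn}\leq2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Write $\alpha=\alpha(\Gamma)$, $\beta=\beta(\Gamma)$ and $R=R(\Gamma)$. If $S$ is an independent set, then $S^d$ is disjoint from $R$. Projecting each factor onto the coordinates in $S$ thus carries $T_\Gamma$ to $I_{|S|}$. This standard observation (cf.~\cite{CFTZ}) gives the lower bound.

For the upper bound, assume that $T_\Gamma$ has the property in Lemma~\ref{lem:sparse}, and let $r=\bQ(T_\Gamma)$. By Lemma~\ref{lem:frame}, a degeneration to $I_r$ has a balanced admissible frame of size at least $r/d$, each of whose positions is diagonal or lies in $R$.

Cover the edges by $\beta$ bicliques. For each position $i\in R$ of the frame, choose a biclique $(X,Y)$ of the cover and an ordered pair $k\neq l$ with $i_k\in X$ and $i_l\in Y$. These choices divide the non-diagonal positions into at most $d^2\beta$ classes. The diagonal positions form one further class. Each nonempty class is itself a balanced admissible frame, and we bound its size $s$. We will use the inequality $120d^3\leq60^{d-1}$, valid for $d\geq3$.

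Consider the class belonging to $(X,Y)$ and $(k,l)$. For every $\ba\in[s]^d$ we have $p_k(a_k)\in X$ and $p_l(a_l)\in Y$, so the entire block lies in $R$. Lemmas~\ref{lem:visible}(1) and~\ref{lem:sparse} give $s^d/d<60d^2sn$. Hence
\[s\leq60\,n^{1/(d-1)}.\]

Now consider the diagonal class, and write $p(a)=(v_a,\ldots,v_a)$. The vertices $v_1,\ldots,v_s$ are distinct. Suppose that $s\geq2\alpha$. By Tur\'an's theorem, they span at least $s^2/\alpha-s\geq s^2/(2\alpha)$ ordered pairs of adjacent vertices. The set $A=\{\ba\mid p(\ba)\in R\}$ therefore has at least $s^d/(2\alpha)$ elements, and it is invariant under cyclic shifts. The same two lemmas give $s^d/(2\alpha d)<60d^2sn$, so that $s\leq60(\alpha n)^{1/(d-1)}$. Whether or not $s\geq2\alpha$, we obtain
\[s\leq60\,\alpha\,n^{1/(d-1)}.\]

Summing over the classes yields $r/d\leq60(\alpha+d^2\beta)n^{1/(d-1)}$, which implies the theorem.
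\end{proof}

\subsection{Proof of the main result}

We use the following theorem of H\aa stad~\cite{Hastad99}, as derandomized by Zuckerman~\cite{Zuckerman}.

\begin{thm}\label{thm:clique}
For every $\delta>0$ there is a polynomial time algorithm which turns a Boolean formula into a graph $\Lambda$ with $m$ vertices, such that $\alpha(\Lambda)\geq m^{1-\delta}$ if the formula is satisfiable and $\alpha(\Lambda)\leq m^\delta$ if it is not.
\end{thm}

These graphs need not have small covers by bicliques. We arrange this by taking a disjunctive power, a device that Chalermsook, Laekhanukit and Nanongkai~\cite{CLN} used for induced matchings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon<1$. Put $\delta=\epsilon/2$ and $b=\lceil2/\epsilon\rceil$, and let $\Lambda$ be given by Theorem~\ref{thm:clique}. We may assume that $m$ exceeds any given constant, since smaller instances can be solved directly and replaced by an edgeless or a complete graph.

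Let $\Gamma$ be the graph whose vertices are the $b$--tuples of vertices of $\Lambda$, with $u$ adjacent to $v$ when $u_j$ is adjacent to $v_j$ for some $j$. It has $n=m^b$ vertices. A set is independent in $\Gamma$ exactly when its $b$ projections are independent in $\Lambda$, so $\alpha(\Gamma)=\alpha(\Lambda)^b$. The bicliques
\[\big(\{u\mid u_j=w\},\ \{v\mid v_j\text{ is adjacent to }w\}\big),\]
where $j\in[b]$ and $w$ is a vertex of $\Lambda$, cover all edges of $\Gamma$. Thus $\beta(\Gamma)\leq bm\leq b\,n^{\epsilon/2}$.

The algorithm outputs $T_\Gamma$, which has $m^{bd}$ entries. If the formula is satisfiable, then $\Q(T_\Gamma)\geq\alpha(\Gamma)\geq n^{1-\epsilon}$. If it is not, then $\alpha(\Gamma)\leq n^{\epsilon/2}$. For large $m$, Theorem~\ref{thm:compare} then gives
\[\bQ(T_\Gamma)\leq60d^3(b+1)\,n^{1/(d-1)+\epsilon/2}\leq n^{1/(d-1)+\epsilon}\]
with probability at least $1-2^{-n}$.

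For the last assertion, run the reduction with $\epsilon/3$ in place of $\epsilon$. Since $\Q\leq\bQ$, an approximation of either invariant within a factor $n^{1-1/(d-1)-\epsilon}$ separates the two cases. A randomized approximation algorithm would thus give $\mathrm{NP}\subseteq\mathrm{BPP}$. With a deterministic one, the resulting test never errs on satisfiable formulas. This gives $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\section{A tensor with maximal border subrank and small subrank}\label{sec:ex}

Although the two invariants have the same approximation threshold, they can be far apart. Theorem~\ref{thm:alg} shows that $\Q\geq c\,\bQ^{1/(d-1)}$ over $\mathbb Q$ and over finite fields, and the following example attains this bound up to a constant. Perturbations of $I_n$ of this type were used by Chang~\cite{Chang} to produce large families of tensors of maximal border subrank.

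\begin{prop}
Let $R=\{i\in[n]^d\mid i_1>i_2\}$. Over any field:
\begin{enumerate}
\item We always have $\bQ(T_R)=n$.
\item With probability at least $1-2^{-n}$, we have $\Q(T_R)\leq60d\,n^{1/(d-1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U^1=\mathrm{diag}(t,t^2,\ldots,t^n)$, let $U^2$ be its inverse, and let the other $U^k$ be identity matrices. The entry at position $i$ is then multiplied by $t^{i_1-i_2}$, so $U$ is a degeneration to $I_n$. This proves (1).

For (2), assume that $T_R$ has the property in Lemma~\ref{lem:sparse}, and suppose that $U\cdot T_R=I_r$ with $U$ over $L$. Lemma~\ref{lem:frame} gives an admissible frame of size $s\geq r/d$ in the support, so that $p_1(a)\geq p_2(a)$ for all $a$. The vectors $u^k_{p_k(a)}$ are defined over $L$, so we may choose the covectors in~\eqref{eq:dual} over $L$ as well. They then have norm $1$, and every multi-index is visible.

If $p_2(a_1)>p_2(a_2)$, then $p_1(a_1)>p_2(a_2)$, and so $p(\ba)\in R$. Since $p_2$ is injective, this happens for $\binom s2s^{d-2}$ multi-indices, which is at least $s^d/4$ when $s\geq2$. In that case Lemma~\ref{lem:sparse} gives $s^{d-1}<240d^2n\leq60^{d-1}n$. In all cases, $r\leq ds\leq60d\,n^{1/(d-1)}$.
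\end{proof}

\end{document}
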